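\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\SSS}{\mathbb S}

\newcommand{\theoremA}{
\begin{thmA}[\textbf{Minimal extensions with a free box}]
Let $\pi:(X,F)\to(Y,S)$ be a factor map between minimal systems. If $\pi$ has a
free box then, for every $y$ in a residual subset of $Y$, the fibre
$\pi^{-1}(y)$ is a disjoint union of finitely many circles and $F$ maps it
homeomorphically onto $\pi^{-1}(S(y))$.
\end{thmA}}

\newcommand{\theoremB}{
\begin{thmB}[\textbf{Classification of fibres}]
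Let $N$ be a nondegenerate continuum which contains a Peano continuum with
nonempty interior. Then the following four statements are equivalent.
\begin{enumerate}
\item[(1)] $N$ is a circle, or a Peano continuum without free intervals.
\item[(2)] Every infinite minimal system is the base of a minimal skew product with fibre $N$.
\item[(3)] Some minimal system is the base of a minimal skew product with fibre $N$.
\item[(4)] The product of the Cantor set and $N$ is a minimal space.
\end{enumerate}
\end{thmB}}

\newcommand{\theoremC}{
\begin{thmC}[\textbf{Products of minimal spaces}]
Let $X$ and $Z$ be minimal spaces. If $Z$ is locally connected then $X\times Z$
is a minimal space.
\end{thmC}}

\begin{document}

\title[Free intervals in the fibre]
{Free intervals in the fibre:\\ minimal skew products and products of minimal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
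We determine which locally connected continua are fibres of minimal skew
products. They are the circle and the continua without free intervals, and each
of them occurs over every infinite minimal base. The obstruction is proved for
all minimal extensions which are trivial interval bundles on a single open set.
As a consequence, the product of two compact metrizable spaces admitting minimal
maps again admits a minimal map, provided that one factor is locally connected.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:introduction}

A compact metrizable space is called \emph{minimal} if it carries a continuous
selfmap, not necessarily invertible, all of whose orbits are dense. To describe
such spaces is an old problem of topological dynamics. It has been solved only
in special classes, among them surfaces \cite{BOT}, almost totally disconnected
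spaces \cite{BDHSS} and spaces with a free interval \cite{DSS13}. Many minimal
spaces are obtained from simpler ones by means of skew products. This raises two
questions. Which continua can serve as fibres of minimal skew products? When is
a product of minimal spaces minimal? We answer both of them in the locally
connected case.

Our starting point is an idea of Dirb\'ak, Snoha and \v Spitalsk\'y \cite{DSS13}:
one open piece homeomorphic to an interval is enough to control a whole minimal
system. If two different parts of the space are mapped over the same portion of
that piece, then one of them can be deleted without changing the image, and a
minimal map does not allow this. The resulting injectivity is then spread over
the space by the dynamics. We show that this idea works fibrewise and that, for
locally connected fibres, it detects the only obstruction to minimality.

We begin with the objects to be studied. A \emph{free interval} of a space is an
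open subset homeomorphic to $(0,1)$. A \emph{Peano continuum} is a locally
connected continuum.

\begin{definition}\label{D:skew}
A \emph{skew product} with \emph{base} $(Y,S)$ and \emph{fibre} $N$ is a
continuous selfmap of $Y\times N$ of the form $F(y,x)=(S(y),f_y(x))$. Neither
$S$ nor the fibre maps $f_y$ are required to be invertible.
\end{definition}

\begin{definition}\label{D:box}
Let $\pi:X\to Y$ be continuous. An open set $B\subseteq X$ is a \emph{free box of
$\pi$} if there are a nonempty open set $V\subseteq Y$ and a homeomorphism of
$B$ onto $V\times(0,1)$ which turns $\pi|_B$ into the projection onto $V$.
\end{definition}

The earlier results closest to our two questions are the following.

\begin{itemize}
\item If a path-connected group of homeomorphisms acts minimally on $N$, then $N$
is the fibre of a minimal skew product over every infinite minimal base. This is
due to Glasner and Weiss \cite{GW} for invertible bases and to Dirb\'ak and
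Mali\v ck\'y \cite{DM} in general. It applies, for instance, to closed connected
manifolds.
\item If a minimal set of a fibre-preserving map in a graph bundle has nonempty
interior, then its typical fibre is a disjoint union of circles (Kolyada, Snoha
and Trofimchuk \cite{KST14}). So the circle is the only connected graph which is
the fibre of a minimal skew product.
\item Bruin, Kolyada and Snoha \cite[p.~126]{BKS} asked whether the product of
two minimal spaces is minimal. In general it is not; see \cite{BCO} for
homeomorphisms and \cite{DSS22} for continuous maps. These counterexamples are
not locally connected. The paper \cite{DSS22} also lists many spaces whose
product with every minimal space is minimal.
\end{itemize}

The first two results leave the question about fibres open for most Peano
continua. For example, an isotopy of a dendrite fixes all its branch points, and
an isotopy of the Sierpi\'nski carpet preserves each peripheral circle. Hence
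neither result applies to the carpet or to a dendrite with infinitely many
branch points.

We now state the main results. The first one is a fibred form of the theorem of
\cite{DSS13} on minimal spaces with a free interval. Undefined terms are
explained in Section~\ref{S:preliminaries}.

\theoremA

When $Y$ is a point, this says that a minimal space with a free interval is a
finite union of circles, which is part of \cite[Theorem~A]{DSS13}. The theorem
also yields circles as typical fibres in the situation of \cite{KST14} described
above. However, nothing is assumed here about $\pi$ outside the box.

\medskip

The second theorem is the main result of the paper.

\theoremB

The hypothesis on $N$ is satisfied by every nondegenerate Peano continuum, and
also by every continuum with an open subset homeomorphic to $\mathbb R^n$,
$n\ge1$. It cannot be omitted, because solenoids satisfy~(2) and are not locally
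connected. The word ``infinite'' cannot be omitted from~(2) either, since $N$
may have the fixed point property.

\medskip

Our third theorem answers the question from \cite{BKS} affirmatively whenever one
of the two factors is locally connected.

\theoremC

Let us mention some special cases of Theorem~B. A nondegenerate dendrite is the
fibre of a minimal skew product if and only if its branch points are dense. In
that case it occurs over every irrational rotation of the circle, whereas no
tree occurs over any base. The products of the circle with the Sierpi\'nski
gasket and with the Sierpi\'nski carpet are minimal spaces. The product of the
Cantor set with the Hawaiian earring or with the Warsaw circle is not. Our
results do not decide which Peano continua are themselves minimal. In
particular, we do not know this for the carpet, which admits no minimal
homeomorphism \cite{AO}.

\medskip

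A few words on the methods and their origin. Theorem~A adapts the overlap
argument of \cite{DSS13}, which rests on the irreducibility of minimal maps
\cite{KST01}. For the existence part of Theorem~B we show that, once free
intervals are absent, $N$ and the sphere $\SSS^2$ can be mapped irreducibly onto
each other. (For irreducible maps defined on an interval or a circle see
\cite{Har} and \cite{BNT}.) The dynamics is then built on the sphere and
transferred to $N$ by exchanging the order of two maps, as in a shift
equivalence. The construction on the sphere proceeds by successive
perturbations, in the tradition of \cite{AK} and \cite{GW}. The conjugations used
there are not available for noninvertible fibre maps. We use instead
homeomorphisms supported in small discs, which are close to the identity but can
compress arbitrarily strongly.

\medskip

The paper is arranged in the following way. Section~\ref{S:preliminaries}
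collects the facts we need about irreducible and minimal maps. Theorem~A is
proved in Section~\ref{S:box}. In Section~\ref{S:irreducible} we construct
irreducible maps onto Peano continua without free intervals, and in
Section~\ref{S:sphere} minimal skew products with spherical fibres. Theorems~B
and~C are deduced in Section~\ref{S:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:preliminaries}

All maps are continuous, and metrics are denoted by $d$. A \emph{system} $(X,F)$
consists of a nonempty compact metrizable space $X$ and a map $F:X\to X$. It is
\emph{minimal} if every forward orbit is dense or, equivalently, if $X$ is the
only nonempty closed set $M$ with $F(M)\subseteq M$. A minimal map is
surjective. A \emph{factor map} $\pi:(X,F)\to(Y,S)$ is a surjection with
$\pi\circ F=S\circ\pi$, and we write $X_y=\pi^{-1}(y)$. Factors of minimal
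systems are minimal.

A \emph{continuum} is a nonempty compact connected metrizable space. We use the
following standard facts, see \cite[Chapter~VIII]{Nad}. Peano continua are
exactly the metrizable images of $[0,1]$. Hence images of Peano continua and
connected finite unions of Peano continua are Peano continua. For a Peano
continuum and $\varepsilon>0$ there is $\delta>0$ such that any two distinct
points at distance less than $\delta$ are joined by an arc of diameter less than
$\varepsilon$.

A surjection $f:P\to Q$ between compact metrizable spaces is \emph{irreducible}
if $f(A)\ne Q$ for every closed set $A\ne P$. A nonempty open set $G\subseteq P$
is \emph{redundant} for $f$ if $f(G)\subseteq f(P\setminus G)$. Thus a surjection
is irreducible if and only if it has no redundant open set. Compositions of
irreducible maps are clearly irreducible.

\begin{lemma}\label{L:hole}
Let $f:P\to Q$ be irreducible and let $U\subseteq P$ be nonempty and open. Then
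there is a nonempty open set $V\subseteq Q$ with $f^{-1}(V)\subseteq U$. Every
such $V$ is contained in $f(U)$.
\end{lemma}

\begin{proof}
Take $V=Q\setminus f(P\setminus U)$. The last assertion holds because $f$ is onto.
\end{proof}

\begin{lemma}[\cite{KST01}]\label{L:KST}
Let $(X,F)$ be a minimal system. Then $F$ is irreducible, images and preimages
of meagre sets under $F$ are meagre, and the points with more than one preimage
form a meagre set.
\end{lemma}

In particular, no iterate of a minimal map has a redundant open set.

\begin{lemma}\label{L:cover}
Let $(X,F)$ be minimal and let $O\subseteq X$ be nonempty and open. Then
$X=\bigcup_{j=0}^nF^j(O)$ for some $n$.
\end{lemma}

\begin{proof}
By compactness, $X=\bigcup_{j=0}^nF^{-j}(O)$ for some $n$. Apply the surjective
map $F^n$ to both sides.
\end{proof}

\begin{lemma}\label{L:generic}
Let $(Y,S)$ be minimal and let $E\subseteq Y$ be meagre. Then there is a residual
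set $Y_0\subseteq Y\setminus E$ such that $S^{-1}(Y_0)=Y_0$ and every point of
$Y_0$ has exactly one preimage.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:KST} we may add to $E$ all points with more than one preimage,
and the set $E'=\bigcup_{m,n\ge0}S^{-m}(S^n(E))$ is meagre. Since
$S^{-1}(E')=E'$, we can take $Y_0=Y\setminus E'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Free boxes in minimal extensions (proof of Theorem~A)}\label{S:box}

In this section $\pi:(X,F)\to(Y,S)$ is a factor map between minimal systems and
$B$ is a free box of $\pi$. We identify $B$ with $V\times(0,1)$ and denote the
second coordinate by $\varphi:B\to(0,1)$.

\begin{lemma}\label{L:nocollapse}
Let $E$ be the set of all $y\in V$ such that some iterate of $F$ is constant on
$\{y\}\times I$ for some nondegenerate interval $I\subseteq(0,1)$. Then $E$ is
meagre in $Y$.
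\end{lemma}

\begin{proof}
Fix $k\ge1$ and rational numbers $0<s<t<1$. The points $y\in V$ for which $F^k$
is constant on $\{y\}\times[s,t]$ form a closed subset of $V$. If this subset
contained a nonempty open set $V'$, then $V'\times(s,t)$ would be redundant for
$F^k$, because its image would coincide with that of $V'\times\{s\}$. So the
subset is nowhere dense, and $E$ is the union of countably many such sets.
\end{proof}

Let $Y_0$ be the residual set which Lemma~\ref{L:generic} assigns to this $E$.
Since $F$ is onto and points of $Y_0$ have unique preimages,
\begin{equation}\label{EQ:onto}
F(X_y)=X_{S(y)}\qquad\text{for every } y\in Y_0 .
\end{equation}

The next lemma is the fibred version of the overlap argument from \cite{DSS13}.
Its point is that an overlap in one fibre persists in all nearby fibres.

\begin{lemma}\label{L:overlap}
Let $y\in Y_0$, $k\ge1$ and $p\in X_y\cap B$ be such that $F^k(p)\in B$. Then
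$F^k(q)\ne F^k(p)$ for every $q\in X_y\setminus\{p\}$.
\end{lemma}

\begin{proof}
Suppose that $F^k(q)=F^k(p)$ for some $q\in X_y\setminus\{p\}$. The function
$u=\varphi\circ F^k$ is continuous on the open set $O=F^{-k}(B)$. Two points of
$O$ which lie in the same fibre and have the same value of $u$ have the same
image under $F^k$.

Write $p=(y,r)$ and $c=u(p)=u(q)$. Choose a compact interval $I_0$ with $r$ in
its interior such that $\{y\}\times I_0$ lies in $O$ and does not contain $q$.
As $y\notin E$, the function $u(y,\cdot)$ is constant on no nondegenerate
subinterval of $I_0$. So there are $s<r<t$ in $I_0$ with $u(y,s)\ne c$ and
$u(y,t)\ne c$.

We claim that there are an interval $I=[\alpha,\beta]\subseteq I_0$ and a point
$w\in X_y\cap O$ outside $\{y\}\times I$ such that $u(w)$ lies strictly between
$u(y,\alpha)$ and $u(y,\beta)$. If $c$ lies between $u(y,s)$ and $u(y,t)$, take
$I=[s,t]$ and $w=q$. Otherwise both values are on the same side of $c$. Then the
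intermediate value theorem gives $r'\in(r,t]$ with $u(y,r')$ strictly between $c$
and $u(y,s)$, and we take $I=[s,r]$ and $w=(y,r')$.

Choose a compact neighbourhood $K\subseteq V$ of $y$ with $K\times I\subseteq O$.
The compact set $K\times I$ does not contain $w$. Hence $w$ has an open
neighbourhood $G\subseteq O\setminus(K\times I)$ such that for every $w'\in G$ the
point $y'=\pi(w')$ belongs to $K$ and $u(w')$ lies strictly between
$u(y',\alpha)$ and $u(y',\beta)$. By the intermediate value theorem,
$u(w')=u(y',r'')$ for some $r''\in I$, and so $F^k(w')=F^k(y',r'')$. Thus
$F^k(G)\subseteq F^k(K\times I)$. This means that $G$ is redundant for $F^k$,
contrary to Lemma~\ref{L:KST}.
\end{proof}

We can now prove the first main theorem, which we state once more.

\theoremA

\begin{proof}
Let $y\in Y_0$. Suppose that $F(x_1)=F(x_2)$ for distinct $x_1,x_2\in X_y$. By
Lemma~\ref{L:cover}, $x_1=F^m(p)$ for some $p\in B$ and $m\ge0$. The point
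$y'=\pi(p)$ belongs to $Y_0$, because $S^m(y')=y$. By~(\ref{EQ:onto}) there is
$q\in X_{y'}$ with $F^m(q)=x_2$, and clearly $q\ne p$. By minimality,
$F^k(p)\in B$ for some $k>m$. Then $F^k(q)=F^k(p)$, which contradicts
Lemma~\ref{L:overlap}. Hence $F$ is one-to-one on $X_y$ and,
by~(\ref{EQ:onto}), maps it homeomorphically onto $X_{S(y)}$.

It follows that $F^k:X_y\to X_{S^k(y)}$ is a homeomorphism for every $k$. Given
$x\in X_y$, choose $k$ with $F^k(x)\in B$. The preimage of
$\{S^k(y)\}\times(0,1)$ under this homeomorphism is a free interval of $X_y$
containing $x$. So $X_y$ is a compact one-dimensional manifold without boundary,
that is, a disjoint union of finitely many circles.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Irreducible maps onto Peano continua}\label{S:irreducible}

The absence of free intervals will be used only through the following
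observation. If a nondegenerate continuum $Q$ has no free interval, then every
arc in $Q$ is nowhere dense. Indeed, a nonempty open subset of $Q$ lying in an
arc contains an open subinterval of that arc, and this subinterval is open in $Q$.

\begin{proposition}\label{P:irreducible}
Let $P$ be a nondegenerate continuum and let $Q$ be a nondegenerate Peano
continuum without free intervals. Then there is an irreducible map of $P$ onto $Q$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of all maps $\gamma\circ u$, where $T$ is a
nondegenerate finite tree and $u:P\to T$, $\gamma:T\to Q$ are surjections. It is
nonempty, since $P$ maps onto $[0,1]$ and $[0,1]$ maps onto $Q$. Its closure
$\mathcal F$ in the uniform metric is a complete space consisting of
surjections. For a nonempty open set $A\subseteq P$ put
$$
\mathcal O_A=\{g\in\mathcal F:\ g(P\setminus A)\ne Q\}.
$$
This set is open in $\mathcal F$. We show that it is dense. Then, by the Baire
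theorem, some map belongs to $\mathcal O_A$ for all $A$ in a countable base of
$P$, and such a map is irreducible.

Fix $\gamma\circ u\in\mathcal T$, $\varepsilon>0$ and $x_0\in A$, and put
$t_0=u(x_0)$. There are surjections of $T$, arbitrarily close to the identity,
which send a neighbourhood of $t_0$ to $t_0$. After composing $u$ with one of them
we may assume that $u$ equals $t_0$ on an open set $A'$ with
$x_0\in A'\subseteq A$.

Form a tree $T'$ by attaching a new edge $e=[0,1]$ to $T$, with $0$ identified
with $t_0$. Take a map $\lambda:P\to e$ which equals $1$ at $x_0$ and vanishes
outside $A'$. Define $u':P\to T'$ to be $\lambda$ on $\overline{A'}$ and $u$ on
$P\setminus A'$. This map is continuous. Its image is a continuum containing
$T\setminus\{t_0\}$ and the end point $1$ of $e$, so $u'$ is onto.

Choose $0<\delta<\varepsilon$ such that distinct points of $Q$ at distance less
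than $\delta$ are joined by an arc of diameter less than $\varepsilon$. Subdivide
$T$ into edges $e_1,\dots,e_n$ so that $t_0$ is a vertex and
$\diam\gamma(e_i)<\delta$ for all $i$. Let $\alpha_i$ be an arc of diameter less
than $\varepsilon$ joining the $\gamma$-images of the end points of $e_i$, or a
singleton if these images coincide. All the sets $\alpha_i$ are nowhere dense. So
there is a point $z\notin\bigcup_i\alpha_i$ with $d(z,\gamma(t_0))<\delta$. Call
the edge $e_i$ \emph{bad} if $z\in\gamma(e_i)$. Let $L$ be the union of the
$\gamma$-images of the bad edges and of an arc of diameter less than
$\varepsilon$ joining $\gamma(t_0)$ to $z$. Then $L$ is a Peano continuum lying
within distance $2\varepsilon$ of $\gamma(t_0)$.

Define $\gamma':T'\to Q$ as follows. On a bad edge $e_i$ it parametrizes
$\alpha_i$ and agrees with $\gamma$ at the end points. On the other edges of $T$
it equals $\gamma$. On $e$ it is a path which starts at $\gamma(t_0)$ and has
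image $L$. Then $\gamma'$ is onto, so $g=\gamma'\circ u'$ belongs to $\mathcal T$.
The uniform distance from $g$ to $\gamma\circ u$ is at most $2\varepsilon$.
Finally, $g(P\setminus A)\subseteq\gamma'(T)$ and $z\notin\gamma'(T)$. Hence
$g\in\mathcal O_A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal skew products with spherical fibres}\label{S:sphere}

In this section $\Sigma$ is the sphere $\SSS^1$ or $\SSS^2$ with its usual metric.
Our aim is to show that any irreducible selfmap of $\Sigma$ can be corrected, by
maps depending on the base point, so as to give a minimal skew product.

By a \emph{disc} we mean an open metric ball $D\subseteq\Sigma$ whose closure is
not all of $\Sigma$. Let $G(D)$ be the set of those homeomorphisms $k$ of $\Sigma$
for which there is an isotopy $(k^\theta)_{\theta\in[0,1]}$ from $k^0=\Id$ to
$k^1=k$ with every $k^\theta$ equal to the identity outside $D$. The set $G(D)$ is
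closed under taking inverses, and each $k^\theta$ moves points by at most
$\diam D$.

\begin{lemma}\label{L:compress}
Let $D$ be a disc, $K\subseteq D$ a compact set and $O\subseteq D$ a nonempty open
set. Then there are $k,k'\in G(D)$ with $k(K)\subseteq O$ and $k'(O)\supseteq K$.
\end{lemma}

\begin{proof}
Identify $\overline D$ with a closed Euclidean ball and pick $o\in O$. For
$\zeta\in\partial D$ and $\rho\in[0,1]$ let $k^\theta$ send $o+\rho(\zeta-o)$ to
$o+\rho^{1+\theta M}(\zeta-o)$. If $M$ is large then $k=k^1$ and $k'=k^{-1}$ are
as required.
\end{proof}

We say that a map $\Psi:\Sigma\to\Sigma$ \emph{flips} a disc $D$ if it is
irreducible and $\Psi(\Sigma\setminus D)\subseteq D$. In this case
\begin{equation}\label{EQ:flip}
\Psi^{-1}(\Sigma\setminus D)\ \text{is a compact subset of }D
\qquad\text{and}\qquad
D\cap\Psi^{-1}(D)\ne\emptyset .
\end{equation}
The second assertion holds because the open set $\Psi^{-1}(D)$ contains
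$\partial D$.

The next lemma says that three consecutive flips of $D$, however small $D$ is,
allow us to control the whole sphere by perturbations supported in $D$.

\begin{lemma}\label{L:control}
Assume that $\Psi_1,\Psi_2,\Psi_3$ flip a disc $D$, and let $V,W\subseteq\Sigma$ be
nonempty open sets. Then there are $k_0,k_1,k_2,k_3\in G(D)$ such that
$$
(k_3\circ\Psi_3\circ k_2\circ\Psi_2\circ k_1\circ\Psi_1\circ k_0)(\Sigma\setminus V)
\subseteq W .
$$
\end{lemma}

\begin{proof}
First we choose $k_0$ so that the open set
$V'=V\cap(\Psi_1\circ k_0)^{-1}(D)$ is nonempty. If $V\not\subseteq D$, take
$k_0=\Id$. If $V\subseteq D$, use~(\ref{EQ:flip}) and Lemma~\ref{L:compress} to
move a point of $V$ into $D\cap\Psi_1^{-1}(D)$. By Lemma~\ref{L:hole} there is a
nonempty open set $V_1\subseteq D$ with
$(\Psi_1\circ k_0)^{-1}(V_1)\subseteq V'$.

By~(\ref{EQ:flip}) and Lemma~\ref{L:compress} there is $k_1\in G(D)$ with
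$k_1(V_1)\supseteq\Psi_2^{-1}(\Sigma\setminus D)$. Since $\Psi_1\circ k_0$ maps
$\Sigma\setminus V$ into $\Sigma\setminus V_1$, the compact set
$$
K=(\Psi_2\circ k_1\circ\Psi_1\circ k_0)(\Sigma\setminus V)
$$
is contained in $D$.

Next we choose $k_3$ so that the open set $O=D\cap(k_3\circ\Psi_3)^{-1}(W)$ is
nonempty. If $W\not\subseteq D$, take $k_3=\Id$; a point of $W\setminus D$ has a
$\Psi_3$-preimage, and this preimage lies in $D$. If $W\subseteq D$, pick
$x\in D\cap\Psi_3^{-1}(D)$ and let $k_3$ move $\Psi_3(x)$ into $W$. Finally, choose
$k_2\in G(D)$ with $k_2(K)\subseteq O$.
\end{proof}

Now fix an infinite minimal system $(Y,S)$, an irreducible map
$\psi:\Sigma\to\Sigma$ and a point $y_0\in Y$. The points $y_i=S^i(y_0)$, $i\ge0$,
are pairwise distinct, and every nonempty open subset of $Y$ contains infinitely
many of them.

Call a map $h:Y\times\Sigma\to\Sigma$ \emph{admissible} if every
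$h_y=h(y,\cdot)$ is a homeomorphism. For such $h$ and for integers $0\le i<j$ put
$$
h[i,j]=(h_{y_{j-1}}\circ\psi)\circ\dots\circ(h_{y_{i}}\circ\psi).
$$
These maps are irreducible. A \emph{$D$-gate} of $h$ is a quadruple of integers
$0<t_0<t_1<t_2<t_3$ such that $h[t_{l-1},t_l]$ flips the disc $D$ for $l=1,2,3$.

Gates recur. Indeed, if $y_0$ is replaced by a variable point $y$, then the three
inclusions in the definition of a gate become an open condition on $y$, as each
of them says that a compact set is mapped into an open one. This condition holds
at $y_0$, hence at $y_s$ for infinitely many $s$. For these $s$ the quadruple
$(t_0+s,\dots,t_3+s)$ is again a $D$-gate of $h$.

\begin{lemma}\label{L:step}
Let $h$ be admissible and have a $D$-gate. Let $m\ge0$ be an integer,
$U\subseteq Y$ a nonempty open set and $D'$ a disc. Then there is an admissible
map $h'$ with a $D'$-gate $(\tau_0,\tau_1,\tau_2,\tau_3)$ such that
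\begin{enumerate}
\item[(a)] $d(h'_y(x),h_y(x))\le\diam D$ for all $y\in Y$ and $x\in\Sigma$;
\item[(b)] $h'_{y_i}=h_{y_i}$ for $0\le i\le m$;
\item[(c)] $\tau_0>m$ and $y_{\tau_0},y_{\tau_1}\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since gates recur, we can choose $m<\tau_0<\tau_1<\tau_2<\tau_3$ so that all
$y_{\tau_l}$ lie in $U$ and each of the three open intervals $(\tau_{l-1},\tau_l)$
contains a $D$-gate of $h$.

Fix $l\in\{1,2,3\}$ and let $(t_0,\dots,t_3)$ be the gate in
$(\tau_{l-1},\tau_l)$. By Lemma~\ref{L:hole} there is a nonempty open set $V$ with
$h[\tau_{l-1},t_0]^{-1}(V)\subseteq D'$. The open set $W=h[t_3,\tau_l]^{-1}(D')$ is
nonempty as well. Lemma~\ref{L:control}, applied to $\Psi_j=h[t_{j-1},t_j]$, gives
$k_0,\dots,k_3\in G(D)$ such that the map
\begin{equation}\label{EQ:word}
h[t_3,\tau_l]\circ k_3\circ\Psi_3\circ k_2\circ\Psi_2\circ k_1\circ\Psi_1\circ
k_0\circ h[\tau_{l-1},t_0]
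\end{equation}
sends $\Sigma\setminus D'$ into $D'$. Assign $k_j$ to the point $y_{t_j-1}$ for
$j=0,\dots,3$, and note that $\tau_{l-1}\le t_j-1<\tau_l$.

Doing this for $l=1,2,3$ we obtain twelve distinct points of $Y$, each with an
assigned element of $G(D)$. Choose pairwise disjoint open neighbourhoods of these
points, each containing only one of the points $y_0,\dots,y_{\tau_3}$. Let $z$ be
one of the twelve points, $O$ its neighbourhood and $(k^\theta)$ an isotopy for
the element assigned to $z$. Take a function $\lambda:Y\to[0,1]$ with
$\lambda(z)=1$ and with support in $O$, and put
$$
h'_y=k^{\lambda(y)}\circ h_y\qquad\text{for }y\in O .
$$
Outside the twelve neighbourhoods put $h'_y=h_y$. Then $h'$ is admissible and
satisfies (a)--(c). For each $l$ the map $h'[\tau_{l-1},\tau_l]$ is the map
(\ref{EQ:word}), so $(\tau_0,\dots,\tau_3)$ is a $D'$-gate of $h'$.
\end{proof}

\begin{proposition}\label{P:sphere}
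Let $(Y,S)$ be an infinite minimal system and let $\psi:\Sigma\to\Sigma$ be
irreducible. Then there is a map $h:Y\times\Sigma\to\Sigma$ such that the skew
product
$$
H(y,x)=\bigl(S(y),h_y(\psi(x))\bigr)
$$
is minimal.
\end{proposition}

\begin{proof}
Let $U_n\times W_n$, $n\ge1$, be nonempty open sets forming a base of
$Y\times\Sigma$. Choose discs $D_n\subseteq W_n$ with $\diam D_n<2^{-n}$, and let
$D_0$ be any disc. As $\psi$ is irreducible, $\psi(\Sigma\setminus D_0)$ is a
proper compact subset of $\Sigma$. So some homeomorphism of $\Sigma$ maps it into
$D_0$. Let $h^{(0)}_y$ be this homeomorphism for every $y$. Then $(1,2,3,4)$ is a
$D_0$-gate of $h^{(0)}$. Put $m_0=0$.

Assume that $m_{n-1}$ and an admissible map $h^{(n-1)}$ with a $D_{n-1}$-gate have
been defined. Apply Lemma~\ref{L:step} with $m=m_{n-1}$, $U=U_n$ and $D'=D_n$. We
get an admissible map $h^{(n)}$ with a $D_n$-gate $(\tau^n_0,\dots,\tau^n_3)$, and
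we put $m_n=\tau^n_3$. By~(a), the maps $h^{(n)}$ converge uniformly to a map $h$.
By~(b), $h_{y_i}=h^{(n)}_{y_i}$ whenever $i\le m_n$.

Let $x\in\Sigma$ and $n\ge1$, and write $H^i(y_0,x)=(y_i,x_i)$. Then
$$
x_{\tau^n_1}=h^{(n)}[\tau^n_0,\tau^n_1](x_{\tau^n_0}),
$$
and the map on the right flips $D_n$. So at least one of the points
$x_{\tau^n_0}$, $x_{\tau^n_1}$ lies in $D_n$. By~(c), the orbit of $(y_0,x)$ meets
$U_n\times W_n$. Thus every point of $\{y_0\}\times\Sigma$ has a dense orbit.

The last step is standard (cf.~\cite{DSS22}). A nonempty closed $H$-invariant set
projects onto a nonempty closed $S$-invariant set, that is, onto $Y$. So it meets
$\{y_0\}\times\Sigma$ and therefore equals $Y\times\Sigma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Peano fibres and products (proofs of Theorems~B and~C)}\label{S:proofs}

The following lemma transfers Proposition~\ref{P:sphere} from spheres to other
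fibres. The additional map $g$ will be needed for disconnected spaces in
Theorem~C.

\begin{lemma}\label{L:transfer}
Let $N$ and $N'$ be either two circles or two nondegenerate Peano continua
without free intervals, and let $g:N\to N'$ be irreducible. Let $(Y,S)$ be an
infinite minimal system. Then there is a map $f:Y\times N'\to N$ such that the
skew product $F(y,x)=(S(y),f_y(g(x)))$ on $Y\times N$ is minimal.
\end{lemma}

\begin{proof}
There are irreducible maps $a:\Sigma\to N$ and $b:N'\to\Sigma$. For circles take
$\Sigma=\SSS^1$ and two homeomorphisms. Otherwise take $\Sigma=\SSS^2$ and apply
Proposition~\ref{P:irreducible} twice. The map $\psi=b\circ g\circ a$ is
irreducible. Let $h$ and $H$ be given by Proposition~\ref{P:sphere} for this
$\psi$, and put $f_y=a\circ h_y\circ b$. Then
$$
F(y,a(x))=\bigl(S(y),a(h_y(\psi(x)))\bigr),
$$
that is, $F\circ(\Id\times a)=(\Id\times a)\circ H$. Since $a$ is onto, $F$ is a
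factor of the minimal map $H$.
\end{proof}

\theoremB

\begin{proof}
$(1)\Rightarrow(2)$. Apply Lemma~\ref{L:transfer} with $N'=N$ and $g=\Id$.

$(2)\Rightarrow(4)$. Take an odometer as the base.

$(4)\Rightarrow(3)$. Let $C$ be the Cantor set and $F$ a minimal map on
$C\times N$. Since $N$ is connected, the first coordinate of $F(y,x)$ does not
depend on $x$. So $F$ is a skew product, and its base is minimal, being a factor
of $F$.

$(3)\Rightarrow(1)$. Let $F$ be a minimal skew product with base $(Y,S)$ and fibre
$N$, and let $P\subseteq N$ be a Peano continuum with nonempty interior. By
Lemma~\ref{L:cover}, $Y\times N=\bigcup_{j=0}^nF^j(Y\times P)$ for some $n$. By
Lemma~\ref{L:generic} there is $y\in Y$ such that every set $S^{-j}(y)$ consists
of a single point $z_j$. Then
$$
\{y\}\times N=\bigcup_{j=0}^nF^j(\{z_j\}\times P).
$$
So $N$ is a finite union of Peano continua and hence a Peano continuum. If $N$ has
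a free interval $J$, then $Y\times J$ is a free box of the projection onto $Y$. By
Theorem~A, $N$ is then a disjoint union of finitely many circles. Being
connected, it is a circle.
\end{proof}

\theoremC

\begin{proof}
We use an elementary fact. Let a space be partitioned into closed sets
$A_0,\dots,A_{k-1}$, and let $F$ be a selfmap with $F(A_i)=A_{i+1}$ for $i<k-1$ and
$F(A_{k-1})\subseteq A_0$. If $F^k$ is minimal on $A_0$, then $F$ is minimal.

If one of the two factors is finite, then $X\times Z$ consists of finitely many
copies of the other one. We map each copy identically onto the next one, and the
last copy onto the first one by a minimal map. The fact above applies.

So let $X$ and $Z$ be infinite, with minimal maps $S$ and $g$, respectively. The
space $Z$ has finitely many components $Z_0,\dots,Z_{k-1}$, and they are open. By
minimality they can be numbered so that $g(Z_i)=Z_{i+1\,(\mathrm{mod}\ k)}$. An
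infinite minimal space has no isolated points, so all $Z_i$ are nondegenerate
Peano continua. By Theorem~A, with $Y$ a singleton, either all of them are circles
or none of them has a free interval.

Since $g^{k-1}$ is irreducible and permutes the components, its restriction
$Z_0\to Z_{k-1}$ is irreducible. By Lemma~\ref{L:transfer} there is a map
$f:X\times Z_{k-1}\to Z_0$ such that
\begin{equation}\label{EQ:return}
(x,z)\mapsto\bigl(S(x),f_x(g^{k-1}(z))\bigr)
\end{equation}
is minimal on $X\times Z_0$. Define $F$ on $X\times Z$ by
$$
F(x,z)=
\begin{cases}
(x,g(z)) &\text{if } z\notin Z_{k-1},\\
(S(x),f_x(z)) &\text{if } z\in Z_{k-1}.
\end{cases}
$$
The restriction of $F^k$ to $X\times Z_0$ is the map~(\ref{EQ:return}). The fact
above, with $A_i=X\times Z_i$, shows that $F$ is minimal.
\end{proof}

\end{document}
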